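\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CR}{\mathcal{C}_{\mathrm{R}}}

\begin{document}

\title[Generic actions and symmetries of the Razak-Jacelon algebra]{Generic finite group actions and symmetries of the Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Nawata's classification of finite group actions with the Rohlin property and of locally representable outer $\mathbb{Z}_2$-actions on the Razak-Jacelon algebra $\W$. The point is that a Rohlin action has a comeager conjugacy class among the actions pointwise approximately unitarily equivalent to it, and that two comeager sets meet. This replaces the intertwining argument. The passage to $\W$ uses Robert's classification theorem, but needs neither approximate representability nor the Takesaki-Takai duality.
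\end{abstract}
\maketitle

\section{Introduction}
The \textit{Razak-Jacelon algebra} $\W$ is the simple stably projectionless C$^*$-algebra of \cite{J}. Its $K$-groups vanish, it has exactly one tracial state, and all its densely defined lower semicontinuous traces are bounded. This paper concerns two theorems of Nawata \cite{Na}. The first \cite[Theorem 3.5]{Na} says that two Rohlin actions of a finite group on a separable C$^*$-algebra of almost stable rank one are conjugate as soon as they are pointwise approximately unitarily equivalent. The second \cite[Theorems 5.2 and 5.5]{Na} rests on the first. It classifies the outer $\mathbb{Z}_2$-actions $\alpha$ on $\W$ that are locally representable in Robert's class: the crossed product determines $\alpha$ up to cocycle conjugacy, and together with a number $\epsilon(\alpha)$ it determines $\alpha$ up to conjugacy.

The unital case of the first theorem is due to Izumi \cite{I}. His proof, which Nawata follows, combines an averaging lemma with the Evans-Kishimoto intertwining argument \cite{EK}. Gardella and Santiago \cite{GS} treated all separable C$^*$-algebras by proving existence and uniqueness theorems for equivariant homomorphisms and then applying Elliott's intertwining argument. Gir\'on Pacheco and Szab\'o \cite{GPS} recently used the latter scheme for anomalous actions. For the second theorem, Nawata adapts Izumi's duality between the Rohlin property and approximate representability, treats the cases of one and of two extremal traces separately, and returns from the crossed product to $\W$ through the second dual action. See \cite{GS2} and \cite{Na2} for later results of this kind.

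We shall prove both theorems in full. For the first, we keep only the averaging lemma and read its two inequalities topologically: one says that the orbit of a Rohlin action is dense in a certain Polish space, and the other says that it is not meager. Hence the orbit is comeager, and there is room for only one such orbit. No sequence of perturbations has to be constructed. For the second, we observe that the crossed product is a limit of algebras $A_n\oplus A_n$ on which the dual action is the flip. This gives the Rohlin property and the action on $K_0$ at once. One formula for the traces covers both cases, and one explicit unitary takes us back to $\W$.

Several ingredients are borrowed. The averaging lemma is Izumi's \cite[Lemma 3.3]{I}. We use the non-unital form of it in \cite[Section 3.1]{GS}, and we shorten the computation by viewing Rohlin projections as a homomorphism, as in \cite{BS}. The criterion for a comeager orbit is well known in descriptive set theory (see \cite{KR} and \cite{Me}). Phillips \cite{Ph} proved that the Rohlin \textit{property} is generic on unital $M_{|G|^\infty}$-absorbing algebras, but we know of no earlier use of genericity to prove the conjugacy theorem. Recovering an action from its dual action and its implementing unitary is an idea of Landstad \cite{L}, and traces are described by the center of a von Neumann algebraic crossed product in \cite{Na2} as well. The plan of classifying the dual actions by Robert's theorem is that of \cite{Na}, but no result of \cite{Na} is used.

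Section \ref{sec:pre} fixes notation and recalls the non-equivariant facts we need. Section \ref{sec:Rohlin} proves the first theorem (Corollary \ref{cor:Rohlin}), and Section \ref{sec:sym} proves the second (Theorem \ref{thm:main}).

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Let $A$ be a separable C$^*$-algebra. We write $M(A)$ for its multiplier algebra and $\tilde{A}$ for $A$ with a new unit adjoined. Isomorphisms and tracial states are extended to multiplier algebras without change of notation. The group $\Aut(A)$ is Polish in the topology of pointwise norm convergence. Put
$$
\Gamma(A):=\overline{\{\Ad(u)\ |\ u \text{ is a unitary in }\tilde{A}\}}\subset\Aut(A).
$$
This is a closed normal subgroup, and its elements fix every tracial state.

In \cite{Na} an automorphism is called \textit{approximately inner} if it is a limit of automorphisms $\Ad(u)$ with $u\in M(A)$, and $\alpha,\beta\in\Aut(A)$ are called \textit{approximately unitarily equivalent} if $\alpha\beta^{-1}$ is approximately inner. Almost stable rank one, which is assumed there, includes the condition $A\subset\overline{\mathrm{GL}(\tilde{A})}$. Under this condition the usual polar decomposition argument shows that
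\begin{equation}\label{eq:inner}
\Gamma(A) \text{ is the group of all approximately inner automorphisms.}
\end{equation}
Indeed, let $u\in M(A)$ be unitary and $\{h_n\}$ an approximate unit for $A$. Choose invertible elements $z_n=v_n|z_n|$ of $\tilde{A}$ with $\|z_n-uh_n\|\to0$. Then $\||z_n|-h_n\|\to 0$, so $v_na\to ua$ for all $a\in A$, and $\Ad(v_n)\to\Ad(u)$.

Put $A^\infty:=\ell^\infty(\mathbb{N},A)/c_0(\mathbb{N},A)$. Kirchberg's algebra $F(A)$ is the quotient of $A^\infty\cap A'$ by the ideal of those $x$ with $xA=0$ (see \cite{Kir}). Its unit is the class of any approximate unit.

\subsection{Comeager orbits}
A set is \textit{somewhere dense} if its closure has an interior point. Besides the Baire category theorem, we use the classical fact that a continuous image of a Polish space in a Polish space has the Baire property \cite[Theorem 21.6]{Ke}.

\begin{lem}\label{lem:baire}
Let a Polish group $\Gamma$ act continuously on a Polish space $X$, and let $x\in X$. If $\Gamma x$ is dense and $Vx$ is somewhere dense for every neighborhood $V$ of the identity, then $\Gamma x$ is comeager.
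\end{lem}
\begin{proof}
Suppose that closed sets $X_1,X_2,\dots$ cover $\Gamma x$. Then the closed sets $\{\gamma\ |\ \gamma x\in X_n\}$ cover $\Gamma$, so one of them contains a translate $\gamma V$ of a neighborhood of the identity. The corresponding $X_n$ contains $\gamma\overline{Vx}$ and thus has an interior point. Hence $\Gamma x$ is not meager. Having the Baire property, it is comeager in a nonempty open set $O$. By invariance it is comeager in the open set $\Gamma O$, which is dense because it contains $\Gamma x$.
\end{proof}

\begin{rem}
The classification needs only the consequence that two points $x,y$ as in the lemma lie in the same orbit, and this can also be seen from completeness alone. Suppose that $Vx\subset\overline{V'y}$ for nonempty open sets $V,V'\subset\Gamma$. Then $V'y$ meets the interior of $\overline{Vx}$, so there is an arbitrarily small nonempty open set $V''$ with $\overline{V''}\subset V'$ and $V''y\subset\overline{Vx}$. Start from $V=V'=\Gamma$ and exchange the roles of $x$ and $y$ at each step. The two nested sequences shrink to points $\gamma,\gamma'$ with $\gamma x=\gamma'y$.
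\end{rem}

\subsection{Robert's classification theorem}
Let $\CR$ be the class of C$^*$-algebras stably isomorphic to a sequential inductive limit of 1-dimensional NCCW complexes with trivial $K_1$-groups. It contains $\W$ and is closed under finite direct sums. It is also closed under sequential inductive limits. Indeed, the stabilization of a member of $\CR$ is a limit of such complexes, these are semiprojective \cite{ELP}, and a limit of limits of semiprojective building blocks is again a limit of such blocks \cite{Th}.

Let $C\in\CR$ be simple and stably projectionless, with a tracial state and no unbounded densely defined lower semicontinuous traces. For a tracial state $\omega$ and $a\in C_+$, put $d_\omega(a):=\lim_n\omega(a^{1/n})$. We use the following published facts, all of which are also inputs to \cite{Na}.
\begin{itemize}
\item[(R1)] If $\sigma,\sigma'\in\Aut(C)$ induce the same maps on $K_0(C)$ and on the tracial states, then $\sigma'\sigma^{-1}\in\Gamma(C)$ \cite[Theorem 1.0.1 and Proposition 6.2.3]{Rob}.
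\item[(R2)] If $a,b\in C_+$ and $d_\omega(a)<d_\omega(b)$ for every tracial state $\omega$, then $a$ is Cuntz smaller than $b$ (\cite[Corollary 9.2]{Tik} and \cite[Theorem 4.5]{Ror}).
\item[(R3)] If $a,b\in C_+$ are Cuntz equivalent, then $\overline{aC}\cong\overline{bC}$ as Hilbert $C$-modules. This is \cite[Theorem 3]{CEI}, since algebras in $\CR$ have stable rank one.
\end{itemize}
We include the proof of the following consequence (cf.\ \cite[Proposition 2.9]{Na}).

\begin{lem}\label{lem:comparison}
Let $C$ be as above. If $p,q\in M(C)$ are non-zero projections and $\omega(p)=\omega(q)$ for every tracial state $\omega$, then $p=v^*v$ and $q=vv^*$ for some $v\in M(C)$.
\end{lem}
\begin{proof}
Take strictly positive elements $a\in pCp$ and $b\in qCq$. Since $C$ has no non-zero projections, $0$ is an accumulation point of the spectrum of $a$. Every $\omega$ is faithful, so $d_\omega((a-\delta)_+)<d_\omega(a)=\omega(p)=d_\omega(b)$ for all $\delta>0$. By (R2) and symmetry, $a$ and $b$ are Cuntz equivalent. By (R3) there is an isomorphism from $pC$ onto $qC$. Extended by zero on $(1-p)C$, it is the required multiplier.
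\end{proof}

\section{The Rohlin property}\label{sec:Rohlin}
Throughout this section $G$ is a finite group and $A$ is a separable C$^*$-algebra.

\begin{Def}[\cite{Na}]
An action $\alpha$ of $G$ on $A$ has the \textit{Rohlin property} if $F(A)$ contains projections $e_h$, $h\in G$, with sum $1$ such that $\alpha_g(e_h)=e_{gh}$ for all $g,h\in G$.
\end{Def}

For an action $\alpha$, let $X_\alpha$ be the set of all actions $\beta$ of $G$ on $A$ such that $\alpha_g\beta_g^{-1}\in\Gamma(A)$ for every $g\in G$. It is closed in $\Aut(A)^G$, and hence Polish. Since $\Gamma(A)$ is normal, it acts continuously on $X_\alpha$ by conjugation. Note that $X_\beta=X_\alpha$ for all $\beta\in X_\alpha$.

\begin{lem}\label{lem:average}
Let $\alpha$ have the Rohlin property, and let $\beta\in X_\alpha$. For every finite set $S\subset A$ and $\eta>0$, there is a unitary $w\in\tilde{A}$ such that, for $a\in S$ and $g\in G$,
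\begin{align}
\|\alpha_g(waw^*)-w\beta_g(a)w^*\|&<\eta,\label{eq:dense}\\
\|waw^*-a\|&<\eta+\max_{h\in G}\|\alpha_h\beta_h^{-1}(a)-a\|.\label{eq:local}
\end{align}
\end{lem}
\begin{proof}
Lift each $e_h$ to $f_h\in A^\infty\cap A'$. For $a\in A$ the product $f_ha$ depends only on $e_h$. Hence
$$
\Phi:\bigoplus_{h\in G}A\to A^\infty,\qquad \Phi((a_h)_h):=\sum_{h\in G}f_ha_h
$$
is a $*$-homomorphism with $\Phi((a)_h)=a$. Put $\psi(a):=\Phi((\alpha_h\beta_h^{-1}(a))_h)$. Then
$$
\alpha_g(\psi(a))=\sum_{h\in G}f_{gh}\,\alpha_{gh}\beta_{gh}^{-1}(\beta_g(a))=\psi(\beta_g(a)),
$$
and $\|\psi(a)-a\|\leq\max_h\|\alpha_h\beta_h^{-1}(a)-a\|$ because $\Phi$ is contractive.

Choose unitaries $u_h\in 1+A$ such that $\Ad(u_h)$ is within $\eta/2$ of $\alpha_h\beta_h^{-1}$ on $\bigcup_g\beta_g(S)$. The unitization of $\Phi$ sends $(u_h)_h$ to a unitary $w\in(\tilde{A})^\infty$, and $waw^*=\Phi((u_hau_h^*)_h)$ is within $\eta/2$ of $\psi(a)$ on that set. So $w$ satisfies (\ref{eq:dense}) and (\ref{eq:local}). Represent $w$ by a sequence of unitaries and take a sufficiently late term.
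\end{proof}

\begin{thm}\label{thm:generic}
If $\alpha$ has the Rohlin property, then its $\Gamma(A)$-orbit is comeager in $X_\alpha$.
\end{thm}
\begin{proof}
We apply Lemma \ref{lem:baire}. By (\ref{eq:dense}), the conjugate of $\alpha$ by $\Ad(w^*)$ is within $\eta$ of $\beta$ on $S$. Hence the orbit is dense. A neighborhood $V$ of the identity in $\Gamma(A)$ contains a set of the form $\{\theta\ |\ \|\theta(a)-a\|<2\delta,\ a\in S_0\}$ with $S_0$ finite and $\delta>0$. Let $\beta$ belong to the neighborhood
$$
\{\beta\in X_\alpha\ |\ \|\alpha_h\beta_h^{-1}(a)-a\|<\delta,\ a\in S_0,\ h\in G\}
$$
of $\alpha$. Whenever $S\supset S_0$ and $\eta<\delta$, we have $\Ad(w^*)\in V$ by (\ref{eq:local}), since $\|w^*aw-a\|=\|a-waw^*\|$. Thus $V\alpha$ is dense in this neighborhood.
\end{proof}

\begin{cor}\label{cor:Rohlin}
Let $\alpha$ and $\beta$ be actions of $G$ on $A$ with the Rohlin property. Assume that $\alpha_g\beta_g^{-1}\in\Gamma(A)$ for all $g\in G$. Then there is $\theta\in\Gamma(A)$ with $\theta\alpha_g\theta^{-1}=\beta_g$ for all $g\in G$. If $A$ has almost stable rank one, it suffices to assume that $\alpha_g$ and $\beta_g$ are approximately unitarily equivalent for all $g\in G$.
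\end{cor}
\begin{proof}
Both orbits are comeager in $X_\alpha=X_\beta$, so they meet. The last statement follows from (\ref{eq:inner}).
\end{proof}

By (R1) we have $\Gamma(\W)=\Aut(\W)$. Hence all Rohlin actions of $G$ on $\W$ are conjugate, which is \cite[Corollary 3.7]{Na}.

\section{Symmetries of $\W$}\label{sec:sym}
We identify an action of $\mathbb{Z}_2$ with its generator $\alpha$. It is \textit{outer} if $\alpha\neq\Ad(u)$ for every unitary $u\in M(\W)$. We write
$$
C_\alpha:=\W\rtimes_\alpha\mathbb{Z}_2=\W+\W\lambda_\alpha,\qquad \hat{\alpha}(a+b\lambda_\alpha)=a-b\lambda_\alpha,
$$
where $\lambda_\alpha\in M(C_\alpha)$ is the self-adjoint unitary implementing $\alpha$. The fixed point algebra of $\hat\alpha$ is $\W$. Let $\tau$ be the tracial state on $\W$ and $\mathcal{M}$ the factor $\pi_\tau(\W)''$. We write $\tau$ and $\tilde\alpha$ for the normal extensions of $\tau$ and $\alpha$ to $\mathcal{M}$.

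\begin{Def}[\cite{Na}]
(i) We call $\alpha$ \textit{locally representable in $\CR$} if there are C$^*$-subalgebras $A_1\subset A_2\subset\cdots$ of $\W$ in $\CR$ with dense union, and self-adjoint unitaries $u_n\in M(A_n)$, such that $\alpha|_{A_n}=\Ad(u_n)$.

(ii) Put $\epsilon(\alpha):=1$ if $C_\alpha$ has a unique tracial state. Otherwise put $\epsilon(\alpha):=|\tau(U)|$, where $U\in\mathcal{M}$ is a unitary with $\tilde\alpha=\Ad(U)$.
\end{Def}

The proof of the next lemma shows that such a $U$ exists exactly when $C_\alpha$ has more than one tracial state. It is unique up to a scalar because $\mathcal{M}$ is a factor.

\begin{lem}\label{lem:traces}
The algebra $C_\alpha$ has no unbounded densely defined lower semicontinuous traces. There is an affine bijection $t\mapsto\omega^\alpha_t$ from either $\{0\}$ or $[-1,1]$ onto its tracial states such that
$$
\omega^\alpha_t\circ\hat\alpha=\omega^\alpha_{-t}\quad\text{and}\quad\omega^\alpha_t(\lambda_\alpha)=t\,\epsilon(\alpha).
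$$
\end{lem}
\begin{proof}
Write $\lambda=\lambda_\alpha$. A densely defined lower semicontinuous trace $\omega$ is finite on the Pedersen ideal, so it restricts to $c\tau$ on $\W$ for some $c\geq0$. An approximate unit for $\W$ is one for $C_\alpha$, and hence $\omega$ is bounded with norm $c$.

If $\omega$ is a tracial state, then $\omega+\omega\circ\hat\alpha=2\rho$, where $\rho(a+b\lambda):=\tau(a)$. In particular $\omega\leq2\rho$. By the Radon-Nikodym theorem for traces, the tracial states on $C_\alpha$ correspond bijectively, through $\omega=\rho(z\,\cdot)$, to the positive central elements $z$ of $\pi_\rho(C_\alpha)''=\mathcal{M}+\mathcal{M}\lambda$ with $\rho(z)=1$.

If $x+y\lambda$ is central, then $x$ is a scalar and $my=y\tilde\alpha(m)$ for all $m\in\mathcal{M}$. So $y^*y$ and $yy^*$ are scalars, and $y^*$ is either zero or a multiple of a unitary implementing $\tilde\alpha$. If $\tilde\alpha$ is outer, then $\omega^\alpha_0:=\rho$ is therefore the only tracial state. If $\tilde\alpha=\Ad(U)$, then $U^2$ is a scalar, and we normalize $U$ so that $U^2=1$ and $\tau(U)\geq0$. The center is then spanned by $1$ and the self-adjoint unitary $U\lambda$. Thus $z=1+tU\lambda$ with $t\in[-1,1]$, which gives
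$$
\omega^\alpha_t(a+b\lambda)=\tau(a)+t\,\tau(bU).
$$
In both cases the two formulas follow.
\end{proof}

\begin{lem}\label{lem:flip}
Let $\alpha$ be outer and locally representable in $\CR$. Then $C_\alpha$ is a simple stably projectionless algebra in $\CR$, the action $\hat\alpha$ has the Rohlin property, and $K_0(\hat\alpha)=-\mathrm{id}$.
\end{lem}
\begin{proof}
The algebra $C_\alpha$ is simple by \cite[Theorem 3.1]{Kis}, and it is stably projectionless because it embeds into $M_2(\W)$. It is the closure of the increasing union of the subalgebras $C_n:=A_n+A_n\lambda_\alpha$. The isomorphism
$$
C_n\cong A_n\oplus A_n,\qquad a+b\lambda_\alpha\mapsto(a+bu_n,\,a-bu_n)
$$
takes $A_n$ to the diagonal and $\hat\alpha$ to the flip. In particular $C_\alpha\in\CR$. For $\xi\in K_0(C_n)$, the class $\xi+K_0(\hat\alpha)(\xi)$ comes from the diagonal $A_n\subset\W$. Its image in $K_0(C_\alpha)$ is zero because $K_0(\W)=0$. By continuity of $K_0$, we get $K_0(\hat\alpha)=-\mathrm{id}$.

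Choose positive contractions $h_n\in A_n$ that form an approximate unit for $\W$, and hence for $C_\alpha$. Put $f_n:=(h_n,0)\in C_n$, so that $f_n+\hat\alpha(f_n)=h_n$. For $x\in C_m$ and $n\geq m$, the elements $[f_n,x]$ and $(f_n^2-f_n)x$ are the first components in $C_n$ of $[h_n,x]$ and $(h_n^2-h_n)x$, so they tend to zero. Hence $(f_n)_n$ defines a projection $e\in F(C_\alpha)$ with $e+\hat\alpha(e)=1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\alpha$ and $\beta$ be outer $\mathbb{Z}_2$-actions on $\W$ that are locally representable in $\CR$.
\begin{itemize}
\item[(i)] They are cocycle conjugate if and only if $C_\alpha\cong C_\beta$.
\item[(ii)] They are conjugate if and only if $C_\alpha\cong C_\beta$ and $\epsilon(\alpha)=\epsilon(\beta)$.
\end{itemize}
\end{thm}
\begin{proof}
Cocycle conjugate actions have isomorphic crossed products. A conjugacy preserves $\tau$ and so extends to $\mathcal{M}$. This proves the necessity of the conditions.

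Let $\theta:C_\alpha\to C_\beta$ be an isomorphism. It induces an affine bijection between the parameter sets of Lemma \ref{lem:traces}, which must be $t\mapsto\pm t$. Composing $\theta$ with $\hat\alpha$ if the sign is negative, we obtain
\begin{equation}\label{eq:traces}
\omega^\beta_t\circ\theta=\omega^\alpha_t\quad\text{for all }t.
\end{equation}
By Lemmas \ref{lem:traces} and \ref{lem:flip}, both $\theta\hat\alpha\theta^{-1}$ and $\hat\beta$ are Rohlin actions on $C_\beta$ that act by $t\mapsto-t$ on the tracial states and by $-\mathrm{id}$ on $K_0$. By (R1) and Corollary \ref{cor:Rohlin}, they are conjugate by an element of $\Gamma(C_\beta)$. Composing $\theta$ with this element preserves (\ref{eq:traces}), so we may assume in addition that
$$
\theta\hat\alpha=\hat\beta\theta.
$$
Then $\theta$ restricts to an automorphism $\theta_0$ of the fixed point algebra $\W$.

(i) The unitary $c:=\theta(\lambda_\alpha)\lambda_\beta$ is fixed by $\hat\beta$, so it is a multiplier of $\W$. We have $c\beta(c)=\theta(\lambda_\alpha)^2=1$ and
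$$
\theta_0\alpha\theta_0^{-1}=\Ad(\theta(\lambda_\alpha))|_{\W}=\Ad(c)\circ\beta.
$$
This is a cocycle conjugacy.

(ii) Assume also that $\epsilon(\alpha)=\epsilon(\beta)$. The projections $p:=(1+\theta(\lambda_\alpha))/2$ and $q:=(1+\lambda_\beta)/2$ satisfy $\hat\beta(p)=1-p$ and $\hat\beta(q)=1-q$. By (\ref{eq:traces}) and Lemma \ref{lem:traces},
$$
\omega^\beta_t(p)=\frac{1+t\,\epsilon(\alpha)}{2}=\omega^\beta_t(q)\quad\text{for all }t.
$$
Lemma \ref{lem:comparison} gives $v\in M(C_\beta)$ with $v^*v=p$ and $vv^*=q$. Then $u:=v+\hat\beta(v)$ is a unitary fixed by $\hat\beta$, and $upu^*=q$. Hence $\Ad(u)\circ\theta$ still intertwines the dual actions, and it sends $\lambda_\alpha$ to $\lambda_\beta$. Its restriction to $\W$ conjugates $\alpha$ to $\beta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} S. Barlak and G. Szab\'o, \textit{Sequentially split $*$-homomorphisms between C$^*$-algebras}, Internat. J. Math. \textbf{27} (2016), 1650105.
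\bibitem{CEI} K. T. Coward, G. A. Elliott and C. Ivanescu, \textit{The Cuntz semigroup as an invariant for C$^*$-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.
\bibitem{ELP} S. Eilers, T. A. Loring and G. K. Pedersen, \textit{Stability of anticommutation relations: an application of noncommutative CW complexes}, J. Reine Angew. Math. \textbf{499} (1998), 101--143.
\bibitem{EK} D. E. Evans and A. Kishimoto, \textit{Trace scaling automorphisms of certain stable AF algebras}, Hokkaido Math. J. \textbf{26} (1997), 211--224.
\bibitem{GS} E. Gardella and L. Santiago, \textit{Equivariant $*$-homomorphisms, Rokhlin constraints and equivariant UHF-absorption}, J. Funct. Anal. \textbf{270} (2016), 2543--2590; arXiv:1501.05560.
\bibitem{GS2} E. Gardella and L. Santiago, \textit{The equivariant Cuntz semigroup}, arXiv:1506.07572.
\bibitem{GPS} S. Gir\'on Pacheco and G. Szab\'o, \textit{Classification of anomalous actions of finite groups with the Rokhlin property}, arXiv:2608.09517.
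\bibitem{I} M. Izumi, \textit{Finite group actions on C$^*$-algebras with the Rohlin property, I}, Duke Math. J. \textbf{122} (2004), 233--280.
\bibitem{J} B. Jacelon, \textit{A simple, monotracial, stably projectionless C$^*$-algebra}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 365--383.
\bibitem{Ke} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.
\bibitem{KR} A. S. Kechris and C. Rosendal, \textit{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. Lond. Math. Soc. (3) \textbf{94} (2007), 302--350.
\bibitem{Kir} E. Kirchberg, \textit{Central sequences in C$^*$-algebras and strongly purely infinite algebras}, Operator Algebras: The Abel Symposium 2004, Springer, 2006, 175--231.
\bibitem{Kis} A. Kishimoto, \textit{Outer automorphisms and reduced crossed products of simple C$^*$-algebras}, Comm. Math. Phys. \textbf{81} (1981), 429--435.
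\bibitem{L} M. B. Landstad, \textit{Duality theory for covariant systems}, Trans. Amer. Math. Soc. \textbf{248} (1979), 223--267.
\bibitem{Me} J. Melleray, \textit{Polish groups and Baire category methods}, Confluentes Math. \textbf{8} (2016), 89--164.
\bibitem{Na} N. Nawata, \textit{Finite group actions on certain stably projectionless C$^*$-algebras with the Rohlin property}, Trans. Amer. Math. Soc. \textbf{368} (2016), 471--493; numbering as in arXiv:1308.0429.
\bibitem{Na2} N. Nawata, \textit{Approximate representability of finite abelian group actions on the Razak-Jacelon algebra}, arXiv:2302.10550.
\bibitem{Ph} N. C. Phillips, \textit{The tracial Rokhlin property is generic}, arXiv:1209.3859.
\bibitem{Rob} L. Robert, \textit{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), 2802--2836.
\bibitem{Ror} M. R\o rdam, \textit{The stable and the real rank of $\mathcal{Z}$-absorbing C$^*$-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.
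\bibitem{Th} H. Thiel, \textit{Inductive limits of projective C$^*$-algebras}, J. Noncommut. Geom. \textbf{13} (2019); arXiv:1105.1979.
\bibitem{Tik} A. Tikuisis, \textit{Nuclear dimension, $\mathcal{Z}$-stability, and algebraic simplicity for stably projectionless C$^*$-algebras}, Math. Ann. \textbf{358} (2014), 729--778.
\end{thebibliography}

\end{document}
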